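# Sharp large coupling asymptotics for the Lyapunov exponent with arbitrary frequency vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one-frequency Schrödinger operators with analytic potential $\lambda f$, Han and Marx proved that $L(E)=\int\log|E-\lambda f|+O(\lambda^{-2/(2N+1)})$. We prove this asymptotic formula with a power rate for any number $d$ of frequencies, uniformly over all frequency vectors and energies. Our exponent is the Hölder exponent of the distribution function of $f$. It is optimal for every $f$ when $d\le2$, and in every dimension when it is less than $1$. For $d=1$ we find the exact order of the error. For a fixed generic frequency and potential we obtain faster rates.

## 1. Introduction and results

For $v:\mathbb T^d\to\mathbb C$ and $\alpha\in\mathbb T^d$, put
$$A(x)=\begin{pmatrix}v(x)&-1\\1&0\end{pmatrix},\qquad A_n(x)=A(x+(n-1)\alpha)\cdots A(x),$$
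$$L(\alpha,v)=\lim_{n\to\infty}\frac1n\int\log\|A_n\|,\qquad I(v)=\int\log|v|.$$
Unmarked integrals are over $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

Fix a nonconstant real-analytic $f:\mathbb T^d\to\mathbb R$. The operator
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda f(x+n\alpha)\psi_n$$
has Lyapunov exponent $L(\alpha,E-\lambda f)$. We take $\lambda>0$ (otherwise replace $f$ by $-f$) and study
$$R(E)=L(\alpha,E-\lambda f)-\log\lambda-\int\log|E/\lambda-f|,$$
$$\Delta_\alpha(\lambda)=\sup_{E\in\mathbb R}|R(E)|,\qquad \Delta(\lambda)=\sup_{\alpha\in\mathbb T^d}\Delta_\alpha(\lambda).$$

### Previous results

*One frequency.* Following the lower bounds of Herman [11] and Sorets–Spencer [13], Han and Marx [10] proved $R=O(\lambda^{-2/(2N+1)})$, uniformly in $E$ and irrational $\alpha$. Here $N$ is the maximal number of zeros of $f-\mu$, $\mu\in\mathbb R$, in a complex strip. They also report an announcement by Ge and You of the rate $O(\lambda^{-1})$ for trigonometric polynomials. For that setting see also [8], whose text I could not consult.

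*Several frequencies, Diophantine case.* Duarte and Klein [7, Proposition 1.1] proved $\Delta_\alpha(\lambda)=O(e^{-c(\log\lambda)^b})$ with $0<b<1$. Their threshold for $\lambda$ depends on the Diophantine constant.

*Several frequencies, general case.* Bourgain [2] proved $L>\frac12\log\lambda$ for $\lambda>\lambda_0(f)$ and all $\alpha,E$. To my knowledge, even $L\ge\log\lambda-C$ was not known in this generality. Powell's continuity theorem [12] covers all frequencies, but excludes the identically singular cocycles that arise as $\lambda\to\infty$. Han and Marx note that their method does not extend to $d\ge2$.

### New results

For $0<h\le\frac12$, let $\mathbb T^d_h=\{z\in\mathbb C^d/\mathbb Z^d:\max_i|\operatorname{Im}z_i|\le h\}$. Write $\|v\|_h$ and $\|v\|_0$ for the suprema of $|v|$ on $\mathbb T^d_h$ and $\mathbb T^d$. Set
$$w(x)=v(x)v(x+\alpha),\qquad \mathcal E=\int\frac{dx}{1+|w(x)|},\qquad \ell=\log(2+\|v\|_h).$$

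**Theorem 1.** Given $d,h,B$, there are $C,p$ with the following property. If $v$ is holomorphic near $\mathbb T^d_h$ and $1\le\|v\|_h\le B\|v\|_0$, then for every $\alpha\in\mathbb T^d$,
$$|L(\alpha,v)-I(v)|\le C\ell^p\,\mathcal E .$$
If $d=1$, one can take $p=0$.

Define
$$W(t)=\sup_{\mu\in\mathbb R}\big|\{|f-\mu|\le t\}\big|,\qquad \gamma=\sup\{a:W(t)=O(t^a)\text{ as }t\to0\}.$$
We will see that $0<\gamma\le1$. For $d=1$, let $m\ge2$ be the largest order of vanishing of $f-f(x)$ at a point $x\in\mathbb T$. Let $m_+$ be the largest such order at a global maximum point.

**Theorem 2 (all frequencies).** For large $\lambda$, with constants depending only on $f$:

* (a) $\Delta(\lambda)\le C\,W(1/\lambda)(\log\lambda)^p$. In particular $\Delta(\lambda)\le\lambda^{-\gamma+o(1)}$, and $L\ge\log\lambda-C$ for all $\alpha$ and $E$.
* (b) If $d\le2$ or $\gamma<1$, the bound $\Delta(\lambda)=O(\lambda^{-\gamma'})$ fails for every $\gamma'>\gamma$.
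* (c) If $d=1$, then $c\lambda^{-1/m}\le\Delta(\lambda)\le C\lambda^{-1/m}$.

The lower bounds remain true if the supremum defining $\Delta$ is restricted to Diophantine $\alpha$.

Since $N\ge m$, part (c) strictly improves the Han–Marx exponent for every $f$. For a Morse function with $d\ge2$, the Morse lemma gives $W(t)\le Ct\log(1/t)$ for small $t$, so the error is at most $\lambda^{-1+o(1)}$.

Write $f_\alpha=f(\cdot+\alpha)$. For $d\ge2$, call $(f,\alpha)$ *nondegenerate* if $f$ is Morse and, wherever $f=f_\alpha$, both gradients are nonzero and the two level sets are transverse or have a nondegenerate quadratic tangency. Failure is a condition of codimension $d+1$ on the 2-jets at $x$ and $x+\alpha$. So for $\alpha\neq0$, nondegeneracy is generic in $f$.

**Theorem 3 (fixed frequency).** For large $\lambda$, with constants depending on $f$ and $\alpha$:

* (a) If $d=1$, then for all $\alpha$ outside a finite set,
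$$c\lambda^{-2/m_+}\le\Delta_\alpha(\lambda)\le C\lambda^{-2/m}.$$
For Morse $f$, the exact order is therefore $\lambda^{-1}$.
* (b) If $(f,\alpha)$ is nondegenerate, then $\Delta_\alpha(\lambda)\le C\lambda^{-3/2}(\log\lambda)^p$ for $d=2$, and
$$c\lambda^{-2}\le\Delta_\alpha(\lambda)\le C\lambda^{-2}(\log\lambda)^p\quad\text{for }d\ge3.$$

For $f=-\sin^4\pi x$, part (a) gives the exact order $\lambda^{-1/2}$. Thus $O(\lambda^{-1})$ cannot hold for all trigonometric polynomials uniformly in $E\in\mathbb R$.

I do not know whether the logarithms are needed when $d\ge2$. I do not claim optimality of the exponent $3/2$, or of Theorem 2(a) for each individual $f$ with $d\ge3$ and $\gamma=1$.

### Method

We double the length of the matrix product repeatedly and track the loss of growth. A pointwise inequality (Lemma 7) shows that this loss contracts, up to an error that has two different bounds.

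The first bound has negligible sum outside $O(\ell^2)$ scales, whatever $\alpha$ is (Lemma 8). On the remaining scales, a relative John–Nirenberg inequality makes the second bound a small fraction of the total loss allowed by the induction.

We use the avalanche principle and the extrapolation $2L_{2n}-L_n$ of Goldstein–Schlag [9]. The dichotomy behind Lemma 7 and the use of almost invariance go back to Bourgain–Jitomirskaya [4] and Bourgain [2]. BMO estimates were used in this subject in [3, 9]. Section 5 refines the complexification argument of [10, 13].

## 2. Preliminaries

All matrix norms are Hilbert–Schmidt norms. In Sections 2–5, constants depend only on $d,h,B$. Write $v_i=v(x+i\alpha)$, $w_i=v_iv_{i+1}$ and $\beta_i=\frac12\log(1+|v_i|^{-2})$.

The first lemma is Worpitzky's classical continued fraction argument.

**Lemma 4.** If $n\ge3$ and $|w_i|\ge4$ for $0\le i\le n-2$, then
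$$\Big|\log\|A_n(x)\|-\sum_{i=0}^{n-1}\log|v_i|-\beta_0-\beta_{n-1}\Big|\le4\sum_{i=0}^{n-2}|w_i|^{-1}.\tag{1}$$
If $v$ is continuous and $|w|\ge4$ on $\mathbb T^d$, then, with an absolute constant $C$,
$$|L-I|\le4\int|w|^{-1},\qquad \Big|L-I+\operatorname{Re}\int w^{-1}\Big|\le C\int|w|^{-2}.\tag{2}$$
If moreover $w$ is real and positive, then
$$I-L\ge\int w^{-1}.\tag{3}$$

*Proof.* Define $P_{a,a-1}=1$, $P_{a,a}=v_a$ and $P_{a,b}=v_bP_{a,b-1}-P_{a,b-2}$. Up to sign, the entries of $A_n$ are the $P_{a,b}$ with $a\in\{0,1\}$ and $b\in\{n-2,n-1\}$.

For fixed $a$ we have $P_{a,b}=\prod_{i=a}^bv_i\rho_i$, where
$$\rho_a=1,\qquad \rho_{i+1}=1-\frac1{w_i\rho_i}.$$
By induction $|\rho_{i+1}-1|\le2/|w_i|\le\frac12$, so $\big|\log|\rho_{i+1}|\big|\le4/|w_i|$. Summing the squared moduli of the four entries gives (1), and hence the first part of (2).

The recursion also gives
$$\log|\rho_{i+1}|=-\operatorname{Re}w_i^{-1}+O(|w_i|^{-2}+|w_{i-1}|^{-2}).$$
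If $w\ge4$, then $\frac12\le\rho_i\le1$, so $\log\rho_{i+1}\le-1/w_i$. Sum these estimates for each entry, integrate, divide by $n$ and let $n\to\infty$. This gives the remaining claims. ∎

We also need a standard fact from potential theory. Let $\Omega\subset\mathbb C$ be an open disc or rectangle, $S\subset\Omega$ a compact set, and $J\subset S$ a real segment. Every plurisubharmonic $u\le0$ on $\Omega^d$ satisfies
$$\int_{J^d}|u|\le C(\Omega,S,d)\,|u(z)|\qquad(z\in S^d).\tag{4}$$

To see this for $d=1$, write $-u$ as a nonnegative harmonic function plus a Green potential. Fix a connected neighbourhood $\Omega'\Subset\Omega$ of $S$. Harnack's inequality handles the harmonic part and the Green functions $G(\cdot,\zeta)$ with $\zeta\notin\Omega'$. For $\zeta\in\Omega'$ we have $\int_JG(x,\zeta)\,dx\le C$ and $G(z,\zeta)\ge c$. For $d>1$, apply this in each variable in turn.

Apply (4) to $\log(|v|/\|v\|_h)$, with $\Omega=(-1,2)\times(-h,h)$, $S=J=[0,1]$, and $z$ a point of $\mathbb T^d$ where $|v|=\|v\|_0$. Under the hypotheses of Theorem 1, we get
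$$\ell-C\le I(v)\le\ell.\tag{5}$$

Let $\|u\|_*=\sup_Q|Q|^{-1}\int_Q|u-u_Q|$ be the BMO seminorm, taken over cubes of side at most $1$. Here $u_Q$ is the mean of $u$ on $Q$. The John–Nirenberg inequality states that
$$|Q\cap\{|u-u_Q|>s\}|\le Ce^{-cs/\|u\|_*}|Q|.$$

**Lemma 5** (compare Brudnyi [5]). If $u$ is plurisubharmonic near $\mathbb T^d_h$, $u\le\ell$ on $\mathbb T^d_h$, and $\int u\ge\ell-K$, then $\|u\|_*\le CK$.

*Proof.* Subtract $\ell$, so that $u\le0$. Let $Q$ have centre $x$ and side $2r$. The case $r\ge h/2$ is immediate, so assume $r<h/2$.

Let $M(r)$ be the maximum of $u$ on the closed polydisc with centre $x$ and radius $r$. Rescaling (4) gives
$$|Q|^{-1}\int_Q|u-M(2r)|\le C\,(M(2r)-M(r)).$$
Since $M$ is convex in $\log r$, we have $M(2r)-M(r)\le M(h)-M(h/2)$. Finally $M(h)\le0$, and averaging over a real cube of side $h$ gives $M(h/2)\ge-Kh^{-d}$. ∎

**Lemma 6.** If $\|u\|_*\le K$ and $|\{u>t\}|\le\frac12$, then for $s\ge0$,
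$$|\{u>t+s\}|\le Ce^{-cs/K}|\{u>t\}|.$$

*Proof.* Let $F=\{u>t\}$. The maximal dyadic cubes $Q$ with $|Q\cap F|>|Q|/2$ cover $F$ up to a null set, and $\sum|Q|\le2|F|$. Each has a parent $Q'$, on at least half of which $u\le t$. Hence $u_{Q'}\le t+2K$. John–Nirenberg on $Q'$ gives $|Q\cap\{u>t+s\}|\le Ce^{-cs/K}|Q|$. Sum over $Q$. ∎

## 3. Doubling the scale

Fix a positive integer $n_0$ and put
$$n_j=2^jn_0,\qquad u_j=\frac1{n_j}\log\|A_{n_j}\|,\qquad L_j=\int u_j.$$
Each $u_j$ is plurisubharmonic. Since $\|A^{\pm1}\|\le e^\ell$, on $\mathbb T^d_h$ we have
$$0\le u_j\le\ell,\qquad |u_j(\cdot+\alpha)-u_j|\le2\ell/n_j.\tag{6}$$

Define
$$s_j(x)=u_j(x-n_j\alpha)+u_j(x),\qquad g_j(x)=s_j(x)-2u_{j+1}(x-n_j\alpha),$$
$$\Phi_j=\min(s_j,8g_j).$$
Thus $g_j$ measures the cancellation between two adjacent blocks. We have
$$0\le g_j\le\Phi_j\le2\ell,\qquad \int g_j=2(L_j-L_{j+1}).\tag{7}$$

To compare scales $j$ and $j+1$ at a point $x$, write $n=n_j$ and
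$$a_i=u_j(x+(i-3)n\alpha)\quad(1\le i\le4),$$
$$b_i=u_{j+1}(x+(i-3)n\alpha),\quad \kappa_i=a_i+a_{i+1}-2b_i\quad(1\le i\le3).$$
Then $\kappa_i=g_j(x+(i-2)n\alpha)$, $s_j(x)=a_2+a_3$ and $s_{j+1}(x)=b_1+b_3$. Set
$$\omega_j(x)=\sum_{i=1}^3|a_{i+1}-a_i|+\sum_{i=1}^2|b_{i+1}-b_i|.$$
For a parameter $T\ge4$, let
$$X_j=\{x:\ \min_ia_i<T\ \text{ or }\ \max_i\kappa_i>T/4\}.$$

**Lemma 7.** Pointwise on $\mathbb T^d$,
$$\Phi_{j+1}\le\tfrac78\Phi_j+\frac{10}{n_j}+\min\big(41\omega_j,\ 2\ell\,\mathbf 1_{X_j}\big),\tag{8}$$
$$|2g_{j+1}-g_j|\le2e^{-n_j}+4\ell\,\mathbf 1_{X_j}.\tag{9}$$

*Proof.* Put $a=\min a_i$. We first prove an avalanche principle for four matrices:
$$na\ge4\ \text{ and }\ \kappa_1+\kappa_2+\kappa_3\le a\quad\Longrightarrow\quad n|2g_{j+1}-g_j|\le40e^{-na}\le1.\tag{10}$$

Let $M_i$ be $A_n(x+(i-3)n\alpha)$ divided by its norm. Its singular values are $\cos\theta$ and $\sin\theta$, where $0\le\theta\le\pi/4$ and $\sin2\theta=2e^{-2na_i}$. So there is a rank one matrix $N_i$ of norm $1$ with $\|M_i-N_i\|\le\theta\le2e^{-2na}$.

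For such rank one matrices, $\|N_4N_3N_2N_1\|=\prod_{i=1}^3\|N_{i+1}N_i\|$. Replacing the ten matrix factors one at a time gives
$$\Big|\|M_4M_3M_2M_1\|-\prod_{i=1}^3\|M_{i+1}M_i\|\Big|\le20e^{-2na}.$$
The two terms equal $e^{-n(\kappa_1+\kappa_3+2g_{j+1})}$ and $e^{-n(\kappa_1+\kappa_2+\kappa_3)}$. Dividing by the second gives
$$|e^{n(g_j-2g_{j+1})}-1|\le20e^{-na}\le\tfrac12,$$
which proves (10).

Off $X_j$, (10) applies and $8g_j\le2T\le s_j$. Hence
$$\Phi_{j+1}\le8g_{j+1}\le4g_j+4/n=\tfrac12\Phi_j+4/n.\tag{11}$$
On $X_j$, use (7). This proves (9), and also (8) with the second entry of the minimum.

For the first entry, write $s,g,\omega$ for $s_j,g_j,\omega_j$. The definitions give
$$a\ge s/2-\omega,\qquad \kappa_1+\kappa_2+\kappa_3\le3g+4\omega,\qquad \Phi_{j+1}\le s_{j+1}\le s-g+\omega.$$
There are three cases.

* If $8g\ge s$, then $\Phi_j=s$, and $\Phi_{j+1}\le\frac78\Phi_j+\omega$.
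* If $s<40\omega+10/n$, then $\Phi_{j+1}\le41\omega+10/n$.
* Otherwise $\kappa_1+\kappa_2+\kappa_3\le\frac{19}{40}s\le a$ and $na\ge4$. So (10) applies, $\Phi_j=8g$, and (11) holds. ∎

Let $\|t\|_{\mathbb T}=\operatorname{dist}(t,\mathbb Z)$. For $K\ge2$, call $j$ *$K$-resonant* if some $k\in\mathbb Z^d$ with $|k|_\infty\le K$ satisfies
$$K^{-1}<n_j\|k\cdot\alpha\|_{\mathbb T}<K.$$

**Lemma 8.** For every $\alpha$, at most $C\log^2K$ indices are $K$-resonant. Every other index satisfies $\int\omega_j\le C\ell K^{-1/2}$.

*Proof.* Let $\Theta$ be the set of nonzero values of $\|k\cdot\alpha\|_{\mathbb T}$ with $|k|_\infty\le K$. If $\Theta$ is empty, no index is resonant. Otherwise let $t_1=\max\Theta$, and let $t_{i+1}$ be the largest element of $\Theta$ not exceeding $t_i/4$, as long as one exists. This gives $t_1,\dots,t_r$ with $\Theta\subset\bigcup_i(t_i/4,t_i]$.

Write $t_i=\|k_i\cdot\alpha\|_{\mathbb T}$. Since $t_i>\sum_{i'>i}t_{i'}$, the $2^r$ subset sums of $k_1,\dots,k_r$ are distinct. Therefore $2^r\le(2rK+1)^d$, and $r\le C\log K$.

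A resonant $j$ has $n_j\in(1/(Kt_i),4K/t_i)$ for some $i$. Each of these intervals contains $O(\log K)$ of the $n_j$. This proves the count.

Now let $j$ be nonresonant, $n=n_j$ and $u\in\{u_j,u_{j+1}\}$. By Parseval,
$$\|u(\cdot+n\alpha)-u\|_{L^2}^2=\sum_k|\hat u(k)|^2\,|e^{2\pi ink\cdot\alpha}-1|^2.$$
Split the sum into three parts.

* *Terms with $|k|_\infty>K$.* A subharmonic function of one variable, bounded in modulus by $\ell$ on the strip, has Fourier coefficients $O(\ell/|k|)$ [1, Chapter 4]. Applying this and Parseval in each variable gives $\sum_{|k|_\infty>K}|\hat u(k)|^2\le C\ell^2/K$.
* *Terms with $n\|k\cdot\alpha\|_{\mathbb T}\le1/K$.* These contribute at most $C\ell^2/K^2$.
* *Terms with $n\|k\cdot\alpha\|_{\mathbb T}\ge K$.* By (6), $\sum_k|\hat u(k)|^2\|k\cdot\alpha\|_{\mathbb T}^2\le C\ell^2/n^2$. So these also contribute at most $C\ell^2/K^2$.

Cauchy–Schwarz now gives the bound on $\int\omega_j$. ∎

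## 4. Proof of Theorem 1 in all dimensions

We have $0\le L\le\ell$ and $\mathcal E\ge e^{-2\ell}$. By (5), the theorem is trivial for bounded $\ell$, so assume $\ell$ is large.

Choose an even $n_0\in[\ell^2,2\ell^2]$ and put
$$T=C_1\log\ell,\qquad \eta=10n_0e^{10T}\mathcal E,\qquad \delta=24\ell\eta.$$
The constant $C_1\ge1$ is fixed in Step 2. The constants $C,c$ used in that choice do not depend on it.

It suffices to prove $|L-I|\le C\ell^3\eta$. This is trivial if $\eta>\ell^{-2}$. So assume
$$e^{-2\ell}\le\eta\le\ell^{-2}.$$
In particular $\delta\le\frac12$.

**Step 1: the initial scale.** Let
$$Y=\{x:|w_i|<e^{10T}\text{ for some }|i|\le2n_0\}.$$
Chebyshev's inequality gives $|Y|\le\eta$.

Off $Y$, formula (1) applies to every block of length $n_0$ or $2n_0$ inside $[-2n_0,2n_0]$, with error at most $4$. For these indices $|v_i|\ge e^{-\ell}$, so $\beta_i\le\ell+1$. Pairing consecutive $v_i$ gives $n_0u_0\ge5Tn_0-4$. Also $n_0g_0\le\beta_{-1}+\beta_0+12\le2\ell+14$. Hence
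$$u_0\ge4T\quad\text{and}\quad\Phi_0\le1\qquad\text{off }Y.\tag{12}$$

By (5), Lemma 5 and John–Nirenberg, $\int\big(\big|\log|v|\big|-C\ell\big)^+\le e^{-2\ell}$ for a suitable $C$. So the integrals over $Y$ of $\big|\log|v_i|\big|$ and of $\beta_i$ are at most $C\ell\eta$. Off $Y$ we have $|w_i|^{-1}\le2/(1+|w_i|)$. Combining these bounds with (1),
$$\int\log\|A_n\|=nI+2\int\beta_0+O(n\ell\eta)\qquad(n=n_0,\ 2n_0).$$
Subtracting the two identities gives
$$|2L_1-L_0-I|\le C\ell\eta.\tag{13}$$
In particular $L_0\ge2L_1-L_0\ge\ell-C$.

**Step 2: induction.** Put
$$\sigma_j=(9/10)^j,\qquad \varphi_j=\int(\Phi_j-\sigma_j)^+,\qquad D_j=\sum_{i\le j}\varphi_i.$$
We prove that for all $j$,
$$D_j\le\delta,\qquad |X_j|\le\ell^{-4}\delta.\tag{14}$$
By (12), $D_0=\varphi_0\le2\ell\eta\le\delta$.

*The bound on $D_j$ implies the bound on $|X_j|$.* By (7),
$$L_j\ge L_{j+1}\ge L_0-\tfrac12\sum_{i\le j}(\sigma_i+\varphi_i)\ge\ell-C.$$
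So Lemma 5 bounds the BMO seminorms of $u_j$, $u_{j+1}$ and $g_j$ by a constant independent of $j$ and $\ell$.

Since $g_j\le\Phi_j$ and $\sigma_j\le1$,
$$|\{g_j>2\}|\le\varphi_j\le\delta.\tag{15}$$

Next let $\tau_i=4T-\frac12\sum_{r<i}\sigma_r$, so that $\tau_i\ge3T$. The definition of $g_i$ gives
$$\tau_{i+1}-u_{i+1}(x-n_i\alpha)=\frac{\tau_i-u_i(x-n_i\alpha)}2+\frac{\tau_i-u_i(x)}2+\frac{g_i(x)-\sigma_i}2 .$$
Therefore
$$\int(\tau_{i+1}-u_{i+1})^+\le\int(\tau_i-u_i)^++\tfrac12\varphi_i.$$
Starting from (12), we obtain $\int(\tau_j-u_j)^+\le4T\eta+\delta/2$. Hence
$$|\{u_j<2T\}|\le4\eta+\delta/(2T)\le\delta.\tag{16}$$

Apply Lemma 6 to $g_j$ and to $-u_j$, using (15) and (16):
$$|X_j|\le4|\{u_j<T\}|+3|\{g_j>T/4\}|\le Ce^{-cT}\delta.$$
Fix $C_1=\max(1,5/c)$. Then $|X_j|\le\ell^{-4}\delta$ for large $\ell$.

*The bounds on $|X_0|,\dots,|X_j|$ imply $D_{j+1}\le\delta$.* Since $n_0\ge400$, we have $\frac78\sigma_i+10/n_i\le\sigma_{i+1}$. So (8) gives
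$$\varphi_{i+1}\le\tfrac78\varphi_i+e_i,\qquad e_i=\min\Big(41\int\omega_i,\ 2\ell|X_i|\Big).$$
Summing over $i\le j$,
$$D_{j+1}\le8\Big(\varphi_0+\sum_{i\le j}e_i\Big).$$

Take $K=e^{6\ell}$. By Lemma 8 there are at most $C\ell^2$ indices that are $K$-resonant. Those with $i\le j$ contribute at most $C\ell^2\cdot2\ell\cdot\ell^{-4}\delta\le C\delta/\ell$ to $\sum e_i$.

Group the other indices by the least $r\ge0$ for which they are $2^{r+1}K$-resonant. If there is no such $r$, then $\int\omega_i=0$ by Lemma 8. By the same lemma, their total contribution is at most
$$C\sum_{r\ge0}\log^2(2^{r+1}K)\,\ell\,(2^rK)^{-1/2}\le C\ell^3e^{-3\ell}\le\eta.$$
Consequently, for large $\ell$,
$$D_{j+1}\le16\ell\eta+8\eta+C\delta/\ell\le\delta.$$
This proves (14).

**Step 3: conclusion.** Let $\widetilde L_j=2L_{j+1}-L_j$. By (7), (9) and (14),
$$|\widetilde L_{j+1}-\widetilde L_j|=\tfrac12\Big|\int(g_j-2g_{j+1})\Big|\le e^{-n_j}+2\ell^{-3}\delta.$$
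Take $J=\lceil20\ell\rceil$. Summing over $j<J$ gives $|\widetilde L_J-\widetilde L_0|\le\delta$.

Since $L_j$ decreases to $L$ and $\sigma_J\le e^{-2\ell}\le\eta$,
$$|\widetilde L_J-L|\le L_J-L\le\tfrac12\sum_{j\ge J}(\sigma_j+\varphi_j)\le5\sigma_J+\delta/2\le\delta.$$
Together with (13), this gives $|L-I|\le C\ell\eta$. ∎

## 5. Removing the logarithm when $d=1$

Again assume $\ell$ is large. The function $U=\log|w|-2\ell$ is nonpositive on $\mathbb T_h$, and $\int U\ge-C$ by (5). Hence $|\{|w|\le e^\ell\}|\le C/\ell$, and so $\mathcal E\le C/\ell$.

Let $z_1,\dots,z_q$ be the zeros of $w$ in $\mathbb T_{h/2}$, counted with multiplicity. Jensen's formula gives $q\le C$. Put
$$V(z)=U(z)-\sum_k\log|\sin\pi(z-z_k)|.$$
This function is subharmonic on $\mathbb T_h$ and harmonic on $\mathbb T_{h/2}$. The maximum principle gives $V\le C$, and also $\int V\ge-C$. By Harnack's inequality, $|V|\le C$ on $\mathbb T_{h/4}$. Therefore
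$$|w(z)|\asymp e^{2\ell}\prod_k\operatorname{dist}(z,z_k)\qquad\text{on }\mathbb T_{h/4}.$$

Given $0<r\le h/4$, choose $y\in[0,r]$ with $|y-\operatorname{Im}z_k|\ge r/(2q+2)$ for all $k$. Comparing the factors one by one gives
$$|w(x+iy)|\ge c_0|w(x+t)|\qquad(x\in\mathbb T,\ -r\le t\le r),\tag{17}$$
where $c_0>0$ depends only on $h,B$.

Take $r=(1+4/c_0)\mathcal E$, which is at most $h/4$ for large $\ell$. If $|w(x+iy)|<4$ for some $x$, then $|w|<4/c_0$ on a real interval of length $2r$. That would give $\mathcal E\ge2\mathcal E$. So $|w(\cdot+iy)|\ge4$ everywhere.

Write $L(y)=L(\alpha,v(\cdot+iy))$ and $I(y)=I(v(\cdot+iy))$. By (2), and (17) with $t=0$,
$$|L(y)-I(y)|\le4\int\frac{dx}{\max(4,c_0|w(x)|)}\le C\mathcal E.\tag{18}$$

Horizontal means of periodic subharmonic functions are convex. Hence $L(\cdot)$ and $I(\cdot)$ are convex on $[-h,h]$, and both are at most $\ell$. Any such function $F$ satisfies
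$$|F(y_1)-F(y_2)|\le\tfrac2h|y_1-y_2|\,(\ell-F(y_1))\qquad(y_1,y_2\in[0,h/4]).$$
With (5), this gives $|I(y)-I(0)|\le C\mathcal E$. Then (18) gives $\ell-L(y)\le C$, so also $|L(y)-L(0)|\le C\mathcal E$. Combining these with (18) yields $|L(0)-I(0)|\le C\mathcal E$. Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2 and 3

Choose $h$ so that $f$ is holomorphic near $\mathbb T^d_h$. The norms $\|\cdot\|_h$ and $\|\cdot\|_0$ are equivalent on the span of $1$ and $f$. Also $\|E-\lambda f\|_0\ge c\lambda$. So for large $\lambda$, Theorem 1 applies to $v=E-\lambda f$ with $B=B(f)$.

If $|E|\le\lambda\|f\|_0+2$, then $\ell\le C\log\lambda$. Otherwise $|w|\ge4$, and (2) gives $|R(E)|\le5\mathcal E$. Thus for all $E$ and $\alpha$,
$$|R(E)|\le C(\log\lambda)^p\,\mathcal E,\qquad\text{with }p=0\text{ if }d=1.\tag{19}$$

For $\mu$ in a bounded set, (4) and Lemma 5 bound the means and BMO seminorms of $\log|f-\mu|$ uniformly. John–Nirenberg then gives $W(t)\le Ct^c$, so $\gamma>0$. Covering the range of $f$ by $O(1/t)$ intervals gives $W(t)\ge ct$ for $t\le1$, so $\gamma\le1$.

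We will also use the standard one-dimensional sublevel estimate:
$$|G^{(k)}|\ge c\text{ on an interval }J,\ k\ge1\quad\Longrightarrow\quad|J\cap\{|G|\le t\}|\le C_k(t/c)^{1/k}.\tag{20}$$
For $d=1$, this and compactness give $W(t)\le Ct^{1/m}$. A point of order $m$ gives the reverse bound for $t\le1$.

### Upper bounds in Theorem 2

We have
$$\frac1{1+|v_0v_1|}\le\frac1{1+|v_0|^2}+\frac1{1+|v_1|^2}.$$
Splitting the range of $\lambda f$ into unit intervals gives $\mathcal E\le CW(1/\lambda)$. Now (19) proves the upper bounds in (a) and (c). The bound $L\ge\log\lambda-C$ follows from these and (5).

### Lower bounds in Theorem 2

We first show that there are absolute constants $C_0,K_0$ such that
$$W(1/\lambda)\le C_0\big(K\Delta(\lambda)+K^{-1}W(K/\lambda)\big)\qquad(K\ge K_0).\tag{21}$$

Let $\alpha$ be Diophantine. The Thouless formula [6] states that
$$L(\alpha,z-\lambda f)=\int_{\mathbb R}\log|z-t|\,d\mathcal N(t)\qquad(z\in\mathbb C),$$
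where $\mathcal N$ is the density of states, a compactly supported probability measure. The function $I(z-\lambda f)$ has the same form, with the distribution of $\lambda f$ in place of $\mathcal N$. By Fubini, $R$ is the Poisson integral of its values on $\mathbb R$. Hence $|R(E+iy)|\le\Delta(\lambda)$ for $y>0$.

Let $v=E+iy-\lambda f$ with $y\ge2$, and put $\psi(y)=\int y|v|^{-2}$. Then $\psi'(y)=\operatorname{Re}\int v^{-2}$. Apply the second part of (2), and let $\alpha\to0$ through Diophantine vectors. This gives
$$|\psi'(y)|\le\Delta(\lambda)+C\int|v|^{-4}\le\Delta(\lambda)+Cy^{-3}\psi(y).$$
Splitting the range of $\lambda f$ into intervals of length $y$ gives
$$\psi(y)\le CW(y/\lambda)/y\le CW(1/\lambda).$$

Choose $E$ with $|\{|E-\lambda f|\le1\}|\ge\frac12W(1/\lambda)$. Then $\psi(y)\ge W(1/\lambda)/(4y)$. Integrating $\psi'$ from $K_0$ to $K$ yields
$$\frac{W(1/\lambda)}{4K_0}\le\frac{CW(K/\lambda)}K+K\Delta(\lambda)+\frac{CW(1/\lambda)}{K_0^2}.$$
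For a large absolute $K_0$, the last term can be absorbed. This proves (21).

If $d=1$, then $K^{-1}W(K/\lambda)\le CK^{1/m-1}W(1/\lambda)$. Taking a large fixed $K$ in (21) proves the lower bound in (c).

For (b), first let $\gamma<1$, and suppose $\Delta(\lambda)=O(\lambda^{-\gamma'})$ with $\gamma'>\gamma$. We may assume $\gamma'<1$. Fix $K\ge K_0$ with $C_0K^{\gamma'-1}\le\frac12$. By (21), the function $F(t)=t^{-\gamma'}W(t)$ satisfies $F(t)\le C+\frac12F(Kt)$ for small $t$. Iterating shows that $F$ is bounded, which contradicts the definition of $\gamma$.

The remaining case is $\gamma=1$ and $d\le2$. Take $E=\lambda\max f+2$, so that $v\ge2$. On a ball of radius $\lambda^{-1/2}$ around a maximum point we have $v\le C$. Apply (3) and let $\alpha\to0$ through Diophantine vectors:
$$\Delta(\lambda)\ge\int v^{-2}\ge c\lambda^{-d/2}\ge c\lambda^{-1}.$$
This completes the proof of Theorem 2. ∎

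### Proof of Theorem 3

Put $\mu=E/\lambda$ and $G_\mu=(f-\mu)(f_\alpha-\mu)$. Then
$$\mathcal E=\int_0^\infty\big|\{|G_\mu|\le s\lambda^{-2}\}\big|\,\frac{ds}{(1+s)^2}.\tag{22}$$

**(a)** Exclude the finitely many $\alpha=x-x'$ for which $f(x)=f(x')$ is a critical value. For any other $\alpha$, a common zero of the two factors of $G_\mu$ is simple for each factor. So every real zero of $G_\mu$ has order at most $m$.

By (20) and compactness in $(x,\mu)$, we get $|\{|G_\mu|\le t\}|\le Ct^{1/m}$ uniformly in $\mu$; large $|\mu|$ is trivial. Now (22) and (19) give the upper bound.

For the lower bound, let $g=\max f-f$. By the choice of $\alpha$, we have $g+g(\cdot+\alpha)\ge c_1>0$. Take $E=\lambda\max f+4/(c_1\lambda)$. Then $w\ge4$ everywhere. Moreover $w\le C$ on an interval of length $\lambda^{-2/m_+}$ around a maximum point of order $m_+$. So (3) gives $|R(E)|\ge c\lambda^{-2/m_+}$.

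**(b)** Put $q=f_\alpha-f$. Near each zero of $q$, use $f$ as one coordinate. On the level sets of $f$, the function $q$ has nonzero gradient or nondegenerate Hessian, uniformly in a small neighbourhood.

The Morse lemma with parameters and compactness therefore give $s_0>0$ such that, for all $\mu$, all $r>0$ and all $0<s\le s_0$,
$$|\{|f-\mu|\le r,\ |q|\le s\}|\le\begin{cases}Cr\,s^{1/2},&d=2,\\ Cr\,s\log(1/s),&d\ge3.\end{cases}$$
The same bound holds with $f_\alpha$ in place of $f$.

If $|G_\mu|\le t$, then
$$\min(|f-\mu|,|f_\alpha-\mu|)\le\min(\sqrt t,\ 2t/|q|).$$
Apply the previous bound on $\{|q|\le\sqrt t\}$ and on the dyadic ranges of $|q|$ between $\sqrt t$ and $s_0$. On $\{|q|>s_0\}$, use $W(Ct)\le C't\log(1/t)$. Summing, for small $t$,
$$|\{|G_\mu|\le t\}|\le\begin{cases}Ct^{3/4},&d=2,\\ Ct\log^2(1/t),&d\ge3.\end{cases}$$
By (22), $\mathcal E\le C\lambda^{-3/2}$ for $d=2$, and $\mathcal E\le C\lambda^{-2}\log^3\lambda$ for $d\ge3$. Now (19) gives the upper bounds.

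Finally, take $E=\lambda(\|f\|_0+1)$. Then $4\le w\le C\lambda^2$, and (3) gives $|R(E)|\ge c\lambda^{-2}$. ∎

## References

1. J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications*, Princeton University Press, 2005.
2. J. Bourgain, Positivity and continuity of the Lyapounov exponent for shifts on $\mathbb T^d$ with arbitrary frequency vector and real analytic potential, *J. Anal. Math.* 96 (2005), 313–355. Announced in *C. R. Math.* 335 (2002), 529–531.
3. J. Bourgain, M. Goldstein, W. Schlag, Anderson localization for Schrödinger operators on $\mathbb Z$ with potentials given by the skew-shift, *Comm. Math. Phys.* 220 (2001).
4. J. Bourgain, S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, *J. Stat. Phys.* 108 (2002).
5. A. Brudnyi, Local inequalities for plurisubharmonic functions, *Ann. of Math.* 149 (1999).
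6. W. Craig, B. Simon, Subharmonicity of the Lyaponov index, *Duke Math. J.* 50 (1983).
7. P. Duarte, S. Klein, Continuity, positivity and simplicity of the Lyapunov exponents for quasi-periodic cocycles, *J. Eur. Math. Soc.* 21 (2019); arXiv:1603.06851.
8. L. Ge, J. You, Large coupling asymptotics for the entropy of quasi-periodic operators, *Sci. China Math.* 63 (2020).
9. M. Goldstein, W. Schlag, Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions, *Ann. of Math.* 154 (2001).
10. R. Han, C. A. Marx, Large coupling asymptotics for the Lyapunov exponent of quasi-periodic Schrödinger operators with analytic potentials, *Ann. Henri Poincaré* 19 (2018), 249–265; arXiv:1612.04321.
11. M. Herman, Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2, *Comment. Math. Helv.* 58 (1983).
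12. M. Powell, Continuity of the Lyapunov exponent for analytic multi-frequency quasiperiodic cocycles, arXiv:2210.09285.
13. E. Sorets, T. Spencer, Positive Lyapunov exponents for Schrödinger operators with quasi-periodic potentials, *Comm. Math. Phys.* 142 (1991), 543–566.
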